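\documentclass[a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\I}{{\rm I}}
\newcommand{\II}{{\rm II}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sl}{\mathrm{Sl}}

\begin{document}

\title{Scalar products in generalized $SU(N)$ models at finite Bethe roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the scalar product of a Bethe eigenvector with a generic Bethe vector in generalized models with $SU(N)$-invariant $R$-matrix. For $N=3$, Wheeler showed that it becomes a product of two determinants when one set of Bethe roots is sent to infinity. We remove the limit and the restriction on $N$, by proving a formula which lowers the rank by one at the cost of one explicit determinant. For $N=3$ it gives a single sum over partitions of products of two determinants, and Wheeler's factorization is the one term left at infinity. When the Bethe equations of the second vector fail only at the first level, or only at the last, the scalar product is a single determinant, for every $N$ and with all roots finite. The formulae at finite roots extend to trigonometric models.
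\end{abstract}

\maketitle

\section{Introduction}

In the algebraic Bethe Ansatz, a local operator applied to an eigenvector of the transfer matrix produces a linear combination of Bethe vectors whose parameters no longer satisfy the Bethe equations. Correlation functions are therefore assembled from scalar products in which one vector is on-shell and the other is not, and their study depends on having good formulae for these.

For $SU(2)$-invariant models such formulae exist. The sum over partitions of Izergin and Korepin \cite{kor,ik}, valid for two arbitrary Bethe vectors, reduces to Slavnov's determinant \cite{sla} once one of the vectors is on-shell. Kostov and Matsuo \cite{km} rewrote the result as a determinant of twice the size, with one row for each parameter of either vector.

Much less is known at higher rank. The sum formula was extended to $SU(3)$ by Reshetikhin \cite{res}, and to all ranks by Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov \cite{h1,h3}. Its coefficients are themselves complicated sums, and for this reason a single determinant for the general on-shell/off-shell scalar product is not expected \cite{whe,bprs1}. Wheeler \cite{whe} proved that the $SU(3)$ scalar product factorizes into two determinants if one of the two sets of Bethe roots is sent to infinity (see also \cite{fw}), and later obtained multiple integral formulae for finite roots \cite{whe2}, again for $SU(3)$. Belliard, Pakuliak, Ragoucy and Slavnov \cite{bprs2} found a determinant when both $SU(3)$ vectors are eigenvectors, one of them for the twist ${\rm diag}(1,\kappa,1)$. For the superalgebra $\mathfrak{gl}(2|1)$ there is a determinant for \emph{semi-on-shell} vectors, which satisfy only part of the Bethe equations \cite{h4}. In particular spin chains, separation of variables gives determinants of a different kind, whose size grows with the length of the chain \cite{cgl,glr}.

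The purpose of this paper is to extend the factorization theorem of \cite{whe} to finite Bethe roots and to all $N$. We proceed as follows. {\bf 1.} We translate all the parameters of one vector by the same amount $\xi$, and note that the scalar product is determined by its poles in $\xi$. {\bf 2.} We construct a determinant $\cD$ which has all these poles with the correct residues, and one further family of poles (Theorem \ref{th:D}). {\bf 3.} We cancel the further poles against those of a scalar product of lower rank. This expresses the on-shell/off-shell $SU(N)$ scalar product through $\cD$ and the on-shell/off-shell $SU(N-1)$ scalar product, with no condition on the off-shell vector (Theorem \ref{th:main}). For $SU(3)$, with $\ell$ and $m$ roots at the two levels, the result is a sum of $\binom{\ell+m}{m}$ products of two determinants. {\bf 4.} We show that only one term survives if the second vector satisfies its Bethe equations everywhere except at the first level, or everywhere except at the last (Theorem \ref{th:single}). This is a Slavnov-type formula of arbitrary rank. {\bf 5.} We allow any number of roots to be infinite (Theorem \ref{th:inf}), and recover the theorem of \cite{whe}.

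Several ingredients have precedents. Characterizing scalar products by residues goes back to Korepin \cite{kor}, and we take the residues of the highest coefficient from \cite{h2}. Deriving a recursion from a one-parameter shift is a standard device for scattering amplitudes \cite{bcfw}. For $N=2$ our determinant is of the type found in \cite{km}, and the null vector which we use in step {\bf 2} plays the same role as the one in \cite{bprs2}.

Section {\bf\ref{s:model}} fixes notation and derives the recursion of step {\bf 1}. Section {\bf\ref{s:det}} is devoted to $\cD$. Section {\bf\ref{s:sp}} contains the results on scalar products, including their trigonometric versions, and Section {\bf\ref{s:disc}} discusses what is left open.

\section{Generic $SU(N)$ scalar products}
\label{s:model}

\subsection{Notation}

We use the functions
\begin{align}
f(x,y)=\frac{x-y+1}{x-y},\qquad g(x,y)=\frac{1}{x-y},\qquad\text{for which}\qquad f(w,z+1)f(z,w)=1.
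\label{cross}
\end{align}
When an argument of $f$ is a set, a product over that set is understood. A \emph{configuration} $s=(s^k)_{k\in\mathbb{Z}}$ is a finite set of variables, each carrying a \emph{level} $k$. Two configurations $s,t$ are \emph{balanced} if $|s^k|=|t^k|$ for all $k$. For disjoint configurations $A,B$ we put
\begin{align}
\zeta(A,B)=\prod_k f(A^k,B^k)f(B^{k+1},A^k).
\end{align}
This is multiplicative in each argument. For a single variable $w$ of level $k$ it reads
\begin{align}
\zeta(w,A)=f(w,A^k)f(A^{k+1},w),\qquad \zeta(A,w)=f(A^k,w)f(w,A^{k-1}).
\end{align}
Whenever elements $x\in s$ and $y\in t$ have been singled out, we write $s'=s\setminus x$ and $t'=t\setminus y$.

\subsection{Generalized $SU(N)$ models}

Let $T(z)$ be an $N\times N$ monodromy matrix satisfying the Yang--Baxter algebra whose $R$-matrix is the identity plus $g(x,y)$ times the permutation. We assume that there are pseudo-vacua, with $\langle0|0\rangle=1$, such that
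\begin{align*}
T_{ii}(z)|0\rangle=a_i(z)|0\rangle,\qquad \langle0|T_{ii}(z)=a_i(z)\langle0|,\qquad
T_{ji}(z)|0\rangle=0,\qquad \langle0|T_{ij}(z)=0\qquad(i<j),
\end{align*}
and we set $r_k=a_k/a_{k+1}$. The nested Bethe Ansatz \cite{kr} attaches a vector $|t\rangle$ and a dual vector $\langle t|$ to each configuration $t$ supported on the levels $1,\dots,N-1$. We take these to be the vectors $\mathbb{B}(t)$, $\mathbb{C}(t)$ of \cite{h1,h2}, multiplied by $\prod_k f(t^{k+1},t^k)$. For $N=3$ the scalar product $\cS(s|t)=\langle s|t\rangle$ is then the normalized scalar product $\langle\langle\,\cdot\,|\,\cdot\,\rangle\rangle$ of \cite{whe}.

For $w\in t^k$ define the \emph{Bethe ratio}
\begin{align}
b_w=r_k(w)\,\frac{\zeta(t\setminus w,w)}{\zeta(w,t\setminus w)}
=r_k(w)\,\frac{f(t^k\setminus w,w)\,f(w,t^{k-1})}{f(w,t^k\setminus w)\,f(t^{k+1},w)},
\label{b}
\end{align}
and likewise for $w\in s^k$, with $s$ in place of $t$. The Bethe equation for $w$ is $b_w=1$, and a configuration is \emph{on-shell} if all its Bethe ratios equal $1$. If we pass from $t$ to a subset $A\subset t$ and keep the functions $r_k$, the Bethe ratio of $w\in A$ becomes
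\begin{align}
b_w\,\frac{\zeta(w,t\setminus A)}{\zeta(t\setminus A,w)}.
\label{induced}
\end{align}
We call these the \emph{induced} ratios of $A$, and use the same term for subsets of $s$.

In a generalized model the values $r_k(w)$ are free. We therefore regard the $b_w$ as variables independent of $s$ and $t$, and write $\cS(s|t;b)$ when they need to be shown. All our formulae are identities between rational functions. They apply to any particular model at points where no denominator vanishes.

\subsection{Sum formula and highest coefficient}

We need three published facts, which we state in the present normalization. The first is the sum formula \cite{h1}, \cite[Section 3.3]{h2}. For balanced $s,t$,
\begin{align}
\cS(s|t;b)=\sum\ \prod_{x\in s_\I}b_x\prod_{y\in t_\II}b_y\ \zeta(s_\I,s_\II)\,\zeta(t_\II,t_\I)\,Z(s_\I|t_\I)\,Z(t_\II|s_\II),
\label{sum}
\end{align}
summed over the partitions $s=s_\I\cup s_\II$, $t=t_\I\cup t_\II$ with $s_\I,t_\I$ balanced. The highest coefficient $Z$ is a rational function with $Z(\emptyset|\emptyset)=1$. It depends neither on the model nor on where the numbering of the levels starts. The other two facts concern $Z$.

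\begin{enumerate}
\item[(Z1)] (Recursion; \cite[Section 4]{h1}, \cite[Appendix B]{h2}.) If $k$ is the lowest occupied level, then $Z(s|t)$ is a finite sum of terms
\[
U(s)\,V(t)\,g(y,x)\,f(t^k\setminus y,x)\,Z(\tilde s|\tilde t),\qquad x\in s^k,\quad y\in t^k,\quad \tilde s\subset s',\quad \tilde t\subset t',
\]
where $U$ and $V$ are rational functions of the differences of their arguments.
\item[(Z2)] (Residue; \cite[Proposition 3.1]{h2}.) For $x\in s$ and $y\in t$ of the same level, near $y=x$,
\[
Z(s|t)\simeq g(y,x)\,\zeta(x,s')\,\zeta(t',y)\,Z(s'|t').
\]
\end{enumerate}
Here and below, $\simeq$ means that the two sides have the same polar part.

\subsection{A recursion for the scalar product}

Let $t+\xi$ be obtained by adding $\xi$ to every variable of $t$, while $s$ and the $b_w$ stay fixed. A function of differences within $s$, or within $t$, does not depend on $\xi$. Poles in $\xi$ come only from hyperplanes $y-x={\rm const}$ with $x\in s$, $y\in t$, and we call such poles \emph{mixed}. For generic $s,t$, distinct hyperplanes are met at distinct values of $\xi$. Put
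\begin{align}
c_{xy}=b_x\,\zeta(x,s')\,\zeta(t',y)-b_y\,\zeta(s',x)\,\zeta(y,t'),
\label{c}
\end{align}
which is independent of $\xi$, and consider the following properties of a family of rational functions $F(s|t;b)$.
\begin{enumerate}
\item[(P1)] The only mixed poles are simple poles at $y=x$, with $x,y$ of the same level, and there
\[
F(s|t;b)\simeq g(y,x)\,c_{xy}\,F(s'|t';b).
\]
\item[(P2)] $F(s|t+\xi;b)\to0$ as $\xi\to\infty$.
\end{enumerate}
If both hold for a given pair $s,t$, the partial fraction expansion in $\xi$, evaluated at $\xi=0$, gives
\begin{align}
F(s|t;b)=\sum_k\sum_{x\in s^k}\sum_{y\in t^k}g(y,x)\,c_{xy}\,F(s'|t'+x-y;b).
\label{rec}
\end{align}

\begin{lemma}
\label{lem:S}
For non-empty balanced $s,t$, the scalar product has properties {\rm(P1)} and {\rm(P2)}. Hence it is the unique solution of \eqref{rec} on balanced pairs with $\cS(\emptyset|\emptyset)=1$.
\end{lemma}

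\begin{proof}
By (Z1) and induction, the mixed poles of a highest coefficient with non-empty arguments are simple and lie at $y=x$ with equal levels, and it tends to zero as $\xi\to\infty$. The other factors in \eqref{sum} are independent of $\xi$. This proves (P2) and locates the poles.

A term of \eqref{sum} is singular at $y=x$ only if $x,y$ both lie in the parts $\I$, or both in the parts $\II$. By (Z2), such a term has the polar part of the corresponding term of $\cS(s'|t';b)$ multiplied by $g(y,x)b_x\zeta(x,s')\zeta(t',y)$ in the first case, and by $g(x,y)b_y\zeta(s',x)\zeta(y,t')$ in the second. Adding the two gives (P1).
\end{proof}

Two known consequences follow from \eqref{rec} by induction. One is the symmetry $\cS(s|t;b)=\cS(t|s;b)$. The other is orthogonality,
\begin{align}
\cS(s|t;b)=0\qquad\text{if $s,t$ are non-empty and all }b_w=1,
\label{orth}
\end{align}
since $c_{xy}=b_x-b_y$ when $s=\{x\}$ and $t=\{y\}$.

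\section{The determinant $\cD(s|t)$}
\label{s:det}

\subsection{Definition}

In this section $s$ and $t$ need not be balanced. For each level $k$ define
\begin{align}
\phi_k(z)=\frac{f(s^k,z)}{f(t^k,z)},\qquad\text{so that}\qquad \phi_k(z+1)=\frac{f(z,t^k)}{f(z,s^k)}
\end{align}
by \eqref{cross}. Every $w\in s^k\cup t^k$ contributes one pole $p_w$ to $\phi_k$, with residue $\gamma_w$:
\begin{align}
p_x=x,\quad \gamma_x=-\frac{f(s^k\setminus x,x)}{f(t^k,x)}\quad(x\in s^k),
\qquad\quad
p_y=y+1,\quad \gamma_y=\frac{f(y,t^k\setminus y)}{f(y,s^k)}\quad(y\in t^k).
\end{align}
Let $e_w$, for $w\in s\cup t$, be the unit row vectors of length $|s|+|t|$, and set
\begin{align}
E_k(z)=\sum_{w\in s^k\cup t^k}\gamma_w\,g(z,p_w)\,e_w .
\label{E}
\end{align}
The components of $E_k(z)$ add up to $\phi_k(z)-1$. Let $M$ be the square matrix with rows
\begin{align}
\begin{aligned}
M_x&=E_k(x+1)-E_{k+1}(x)+b_x\,\phi_{k+1}(x)\,e_x, && x\in s^k,\\
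M_y&=b_y\big(E_k(y)-E_{k-1}(y+1)\big)+\phi_{k-1}(y+1)\,e_y, && y\in t^k.
\end{aligned}
\label{M}
\end{align}
For an empty level, $\phi_k=1$ and $E_k=0$. Finally,
\begin{align}
\cD(s|t;b)=P\,\det M,\qquad P=\prod_k f(t^k,s^k)\,f(t^{k+1},s^k),
\label{D}
\end{align}
with $\cD(\emptyset|\emptyset)=1$.

\subsection{Analytic properties}

\begin{theorem}
\label{th:D}
The function $\cD$ has the following properties.
\begin{enumerate}
\item[{\bf 1.}] Its only mixed poles are the simple poles described in {\bf 2} and {\bf 3}.
\item[{\bf 2.}] For $x\in s^k$ and $y\in t^k$, near $y=x$,
\[
\cD(s|t;b)\simeq g(y,x)\,c_{xy}\,\cD(s'|t';b).
\]
\item[{\bf 3.}] For $x\in s^k$ and $y\in t^{k+1}$, near $y+1=x$,
\[
\cD(s|t;b)\simeq g(y+1,x)\,(b_y-b_x)\,\zeta(x,s')\,\zeta(y,t')\,\cD(s'|t';b'),
\]
where $b'$ denotes the induced ratios \eqref{induced} of $s'$ and $t'$.
\item[{\bf 4.}] $\cD(s|t+\xi;b)$ is bounded as $\xi\to\infty$. It tends to zero if one of $s,t$ is non-empty and on-shell.
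\end{enumerate}
\end{theorem}

\begin{proof}
Primes will mark quantities built from $s',t'$.

{\bf 1.} For $x,y$ of the same level, the factors $g(y,x)$ and $g(x+1,y+1)$ in $M$ are multiplied by $\gamma_x$ and $\gamma_y$, which vanish at $y=x$. Thus the entries of $M$ have mixed poles only at $y+1=x$, with $x\in s^k$ and $y\in t^k\cup t^{k+1}$. For the same pairs, $P$ has a simple zero at $y+1=x$ and a simple pole at $y=x$. Of these four cases, two are treated in {\bf 2} and {\bf 3}. We show that the other two give no pole.

Let $y\in t^k$ and $y+1=x$, so that $p_x=p_y$. Only the columns $x$ and $y$ are singular, through the simple poles of $\gamma_x$ and $\gamma_y$. Apart from a regular diagonal term, column $w$ is $\gamma_w$ times a vector which depends on $w$ only through $p_w$ and its level. The residues of the two columns are therefore proportional. So $\det M$ has at most a simple pole, and the zero of $P$ removes it.

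Let $y\in t^{k+1}$ and $y=x$. Then $\phi_{k+1}(x)=\phi_k(y+1)=0$, and \eqref{M} gives $M_y=-b_yM_x$. The resulting zero of $\det M$ removes the pole of $P$.

{\bf 2.} At $y=x$ we have $\phi_k=\phi'_k$, $\gamma_x=\gamma_y=0$, and $\gamma_w=\gamma'_w$ for all other $w$. The columns $x,y$ vanish outside the rows $x,y$, where they form the block
\[
\begin{pmatrix}
b_x\,\phi_{k+1}(x) & -\phi'_k(x+1)\\
-b_y\,\phi'_k(x) & \phi_{k-1}(x+1)
\end{pmatrix}.
\]
The complementary block is the matrix of $\cD(s'|t';b)$. Moreover $P\simeq g(y,x)\,\Pi\,P'$, where
\[
\Pi=f(x,s'^k)\,f(x,s^{k-1})\,f(t'^k,x)\,f(t^{k+1},x).
\]
The claim follows, because at $y=x$
\[
\Pi\,\phi_{k+1}(x)\,\phi_{k-1}(x+1)=\zeta(x,s')\,\zeta(t',y),\qquad
\Pi\,\phi'_k(x)\,\phi'_k(x+1)=\zeta(s',x)\,\zeta(y,t').
\]

{\bf 3.} Put $\epsilon=y+1-x$. Only four entries of $M$ are singular at $\epsilon=0$, namely
\[
\begin{pmatrix}M_{xx}&M_{xy}\\ M_{yx}&M_{yy}\end{pmatrix}
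\simeq\frac1\epsilon
\begin{pmatrix}-b_x\gamma_y&\gamma_y\\ -b_y\gamma_x&\gamma_x\end{pmatrix}.
\]
Hence
\begin{align}
\det M=\epsilon^{-2}\,\gamma_x\gamma_y\,(b_y-b_x)\det M^\circ+O(\epsilon^{-1}),
\label{3a}
\end{align}
where $M^\circ$ is $M$ without the rows and columns $x,y$, taken at $\epsilon=0$.

We compare $M^\circ$ with the matrix $M'$ of $\cD(s'|t';b')$. In $M$, divide each column $w$ by $\gamma_w$, and each row $w\in t$ by $b_w$. The entry in position $(w,\tilde w)$ then depends only on $w$ and $\tilde w$, except for an additional term $d_w$ on the diagonal. By \eqref{b},
\begin{align*}
d_w&=\frac{b_w\phi_{j+1}(w)}{\gamma_w}=-r_j(w)\,\frac{f(w,s^{j-1})\,f(t^j,w)}{f(w,s^j\setminus w)\,f(t^{j+1},w)},&& w\in s^j,\\
d_w&=\frac{\phi_{j-1}(w+1)}{b_w\gamma_w}=\frac{1}{r_j(w)}\,\frac{f(w,s^j)\,f(t^{j+1},w)}{f(w,s^{j-1})\,f(t^j\setminus w,w)},&& w\in t^j.
\end{align*}
For $w\neq x,y$, the variables $x$ and $y$ enter $d_w$ only through $f(w,x)f(y,w)$, which is $1$ at $\epsilon=0$ by \eqref{cross}. The induced ratios $b'$ correspond to the same values $r_j(w)$. Consequently $M^\circ$ and $M'$ coincide after their respective rescalings, and
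\begin{align}
\det M^\circ=\prod_{w\neq x,y}\frac{\gamma_w}{\gamma'_w}\ \prod_{w\in t'}\frac{b_w}{b'_w}\ \det M',
\qquad\text{with}\qquad
\prod_{w\in t'}\frac{b_w}{b'_w}=\frac{\zeta(y,t')}{\zeta(t',y)}.
\label{3b}
\end{align}
From the definitions,
\[
\frac{P\prod_w\gamma_w}{P'\prod_{w\neq x,y}\gamma'_w}
=-f(y,x)\,
\frac{f(x,s'^k)f(s'^k,x)f(y,s'^k)\ f(t'^{k+1},y)f(y,t'^{k+1})f(t'^{k+1},x)}{f(t^k,x)\,f(y,s^{k+1})}.
\]
Using $f(w,x)f(y,w)=1+O(\epsilon)$ again, together with $f(y,x)=-\epsilon+O(\epsilon^2)$, we find that this equals $\epsilon\,\zeta(x,s')\zeta(t',y)+O(\epsilon^2)$. Combined with \eqref{3a} and \eqref{3b}, this proves {\bf 3}.

{\bf 4.} As $\xi\to\infty$, the factor $P$ and all entries of $M$ have finite limits, and the entries which join an element of $s$ to an element of $t$ tend to zero. Since $\phi_k(x+1)=0$ for $x\in s^k$ and $\phi_k(y)=0$ for $y\in t^k$, the entries in the rows \eqref{M} add up to
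\begin{align}
(b_x-1)\,\phi_{k+1}(x)\qquad\text{and}\qquad(1-b_y)\,\phi_{k-1}(y+1)
\label{rowsum}
\end{align}
respectively. If $t$ is non-empty and on-shell, the limit of the diagonal block indexed by $t$ therefore has zero row sums, so the limit of $\det M$ vanishes. The same argument applies to $s$.
\end{proof}

\section{On-shell/off-shell scalar products}
\label{s:sp}

\subsection{Lowering the rank}

For a configuration $t$, define $\sigma t$ by
\begin{align}
(\sigma t)^k=t^{k+1}+1.
\end{align}
Each variable is increased by $1$, moves down one level, and keeps its Bethe ratio. Applying $\sigma$ to both arguments of $\zeta$ leaves it unchanged. For arbitrary $s,t$ we set
\begin{align}
\cR(s|t;b)=\sum\ \zeta(s_\I,s_\II)\,\zeta(t_\I,t_\II)\ \cS(s_\I|\sigma t_\I;b)\ \cD(s_\II|t_\II;b^\II).
\label{R}
\end{align}
The sum is over the partitions $s=s_\I\cup s_\II$, $t=t_\I\cup t_\II$ such that $|s_\I^k|=|t_\I^{k+1}|$ for all $k\in\mathbb{Z}$. The factor $\cS$ is evaluated at the original ratios $b$, whereas $b^\II$ denotes the induced ratios \eqref{induced} of $s_\II$ and $t_\II$.

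If $s$ and $t$ occupy the levels $1,\dots,N-1$, then $s_\I$ and $\sigma t_\I$ occupy the levels $1,\dots,N-2$. The factor $\cS$ in \eqref{R} is thus an $SU(N-1)$ scalar product, and $\sigma t_\I$ is on-shell whenever $t$ is.

\begin{theorem}
\label{th:main}
Let $s,t$ be balanced, with one of them on-shell and the other arbitrary. Then
\[
\cS(s|t;b)=\cR(s|t;b).
\]
\end{theorem}

Both sides equal $1$ for empty configurations, and removing a variable while keeping the other $b_w$ preserves the on-shell condition. By Lemma \ref{lem:S}, the theorem therefore follows from the next lemma, in which $s$ and $t$ need not be balanced.

\begin{lemma}
\label{lem:R}
The family $\cR$ has property {\rm(P1)}. It has property {\rm(P2)} if one of $s,t$ is non-empty and on-shell.
\end{lemma}

\begin{proof}
The factors $\zeta$ and the ratios $b^\II$ do not depend on $\xi$. As $\xi\to\infty$, the terms of \eqref{R} with $s_\I\neq\emptyset$ tend to zero, since $\cS$ does and $\cD$ is bounded. The remaining term is $\cD(s|t;b)$, so (P2) follows from part {\bf 4} of Theorem \ref{th:D}. By Lemma \ref{lem:S} and Theorem \ref{th:D}, the possible mixed poles of $\cR$ are simple and of two kinds.

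\emph{Poles at $y=x$, with $x\in s^k$ and $y\in t^k$.} These come only from $\cD$, in the terms with $x\in s_\II$ and $y\in t_\II$. By part {\bf 2} of Theorem \ref{th:D}, such a term has the polar part of the corresponding term of $\cR(s'|t';b)$ multiplied by
\[
g(y,x)\,\zeta(s_\I,x)\,\zeta(t_\I,y)\Big[b^\II_x\,\zeta(x,s'_\II)\,\zeta(t'_\II,y)-b^\II_y\,\zeta(s'_\II,x)\,\zeta(y,t'_\II)\Big].
\]
Since $b^\II_x=b_x\zeta(x,s_\I)/\zeta(s_\I,x)$ and $b^\II_y=b_y\zeta(y,t_\I)/\zeta(t_\I,y)$, this factor equals $g(y,x)c_{xy}$, as required.

\emph{Poles at $y+1=x$, with $x\in s^k$ and $y\in t^{k+1}$.} These occur when $x,y$ both lie in the parts $\I$, or both in the parts $\II$. Fix admissible partitions $s'=s'_\I\cup s'_\II$ and $t'=t'_\I\cup t'_\II$, and compare the two terms obtained by adjoining $x,y$ in these two ways. Let $\hat b$ be the ratios of $s'_\II,t'_\II$ induced from $s,t$, and put
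\[
W=g(y+1,x)\,\zeta(x,s'_\II)\,\zeta(y,t'_\II)\,\zeta(s'_\I,s'_\II)\,\zeta(t'_\I,t'_\II)\,\cS(s'_\I|\sigma t'_\I;b)\,\cD(s'_\II|t'_\II;\hat b).
\]
By Lemma \ref{lem:S}, the first term has the polar part of
\[
W\Big[b_x\,\zeta(x,s'_\I)\,\zeta(t'_\I,y)-b_y\,\zeta(s'_\I,x)\,\zeta(y,t'_\I)\Big].
\]
By part {\bf 3} of Theorem \ref{th:D}, the second has the polar part of
\[
W\,\zeta(s'_\I,x)\,\zeta(t'_\I,y)\left[b_y\frac{\zeta(y,t'_\I)}{\zeta(t'_\I,y)}-b_x\frac{\zeta(x,s'_\I)}{\zeta(s'_\I,x)}\right].
\]
The two expressions cancel, so $\cR$ has no pole of this kind.
\end{proof}

\subsection{Single determinant formula}

\begin{theorem}
\label{th:single}
Consider an $SU(N)$ model, with $s,t$ balanced and $t$ on-shell.
\begin{enumerate}
\item[{\bf 1.}] If $s$ satisfies the Bethe equations at the levels $1,\dots,N-2$, then $\cS(s|t)=\cD(s|t)$.
\item[{\bf 2.}] If $s$ satisfies the Bethe equations at the levels $2,\dots,N-1$, then $\cS(s|t)=\cD(t|s)$.
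\end{enumerate}
No condition is placed on the variables of the remaining level, or on the values there of $r_{N-1}$ or $r_1$ respectively.
\end{theorem}

\begin{proof}
In \eqref{R} the set $s_\I$ lies in the levels $1,\dots,N-2$. Under the first hypothesis all the ratios in $\cS(s_\I|\sigma t_\I;b)$ equal $1$, so by \eqref{orth} only the term $s_\I=t_\I=\emptyset$ survives. For the second statement, apply Theorem \ref{th:main} to $\cS(t|s)=\cS(s|t)$. Now $s_\I$ lies in the levels $2,\dots,N-1$, and the same argument applies.
\end{proof}

For $N=2$ the hypotheses are empty, and we obtain a form of Slavnov's theorem. For $N>2$, the second hypothesis is the condition that the nested Bethe vector inside $\langle s|$ diagonalize the nested transfer matrix, while the rapidities $s^1$ remain free. Taking the ratios on the free level to be a constant gives, as a special case, the scalar product of an eigenvector with a twisted eigenvector for the twists ${\rm diag}(\kappa,1,\dots,1)$ and ${\rm diag}(1,\dots,1,\kappa)$.

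\subsection{Explicit formulae for $SU(3)$ and $SU(N)$}

For sets $u,y$ of cardinality $n$, write Slavnov's determinant as
\begin{align}
\Sl(u|y;\rho)=
\frac{\det\Big(\frac{1}{y_j-u_i}\Big[\rho(u_i)\prod_{k\neq j}(y_k-u_i+1)-\prod_{k\neq j}(y_k-u_i-1)\Big]\Big)_{1\le i,j\le n}}
{\prod_{i<j}(u_j-u_i)(y_i-y_j)}.
\end{align}
This is the $SU(2)$ scalar product when $y$ is on-shell and $r_1=\rho$ on $u$ \cite{sla}. Take $N=3$, and in the notation of \cite{whe} let $s=(\lambda^C,\mu^C)$ and $t=(\lambda^B,\mu^B)$, with $\ell$ variables at the first level and $m$ at the second. For $t$ on-shell and $s$ arbitrary, Theorem \ref{th:main} reads
\begin{align}
\cS(\lambda^C,\mu^C|\lambda^B,\mu^B)=\sum
f(\lambda^C_\I,\lambda^C_\II)\,f(\mu^C,\lambda^C_\I)\,f(\mu^B_\I,\mu^B_\II)\
\Sl(\lambda^C_\I|\mu^B_\I+1;\rho)\
\cD(\lambda^C_\II,\mu^C|\lambda^B,\mu^B_\II).
\label{su3}
\end{align}
The sum is over the $\binom{\ell+m}{m}$ pairs of subsets $\lambda^C_\I\subset\lambda^C$, $\mu^B_\I\subset\mu^B$ of equal size. In each term
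\[
\rho(x)=r_1(x)\,\frac{f(\lambda^C_\II,x)}{f(x,\lambda^C_\II)\,f(\mu^C,x)},
\]
and the ratios in $\cD$ are given by \eqref{b}, applied to the configurations shown and to the original functions $r_1,r_2$.

For general $N$ we apply Theorem \ref{th:main} repeatedly, until the first factor has no levels left. The result is a sum of products of $N-1$ determinants,
\begin{align}
\cS(s|t;b)=\sum\ \prod_{j=0}^{N-2}\zeta(s_{>j},s_j)\,\zeta(t_{>j},t_j)\,\cD(s_j|\sigma^jt_j;b^{(j)}).
\label{suN}
\end{align}
Here $s=s_0\cup\dots\cup s_{N-2}$ and $s_{>j}=\bigcup_{i>j}s_i$, with the same notation for $t$. The sum is over the partitions for which $s_{>j}$ and $\sigma^{j+1}t_{>j}$ are balanced for every $j\ge0$. The ratios are $b^{(j)}_w=b_w\zeta(w,s_{>j})/\zeta(s_{>j},w)$ for $w\in s_j$, and likewise for $w\in t_j$.

\subsection{The case $\ell=m=1$}

As an illustration of \eqref{su3}, let $s=(u,v)$ and $t=(\lambda,\mu)$, and put $\beta_1=b_u-1$, $\beta_2=b_v-1$. The first of the two terms is the $4\times4$ determinant
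\begin{multline*}
\cD(u,v|\lambda,\mu)=\beta_2\,g(\lambda,u)g(v,u)g(\mu,\lambda)\\
+\beta_1f(v,u)\Big\{g(\mu,\lambda)g(\mu+1,u)\big[g(\mu,v)+\beta_2f(\mu,v)\big]+\beta_2\,g(\lambda,u)g(\mu,v)\Big\},
\end{multline*}
and the second is $-\beta_1\big[\beta_2-g(v,u)\big]g(\mu+1,u)g(\mu,\lambda)$. The pole at $u=\mu+1$ cancels in their sum, which is
\[
g(v,u)g(\mu,\lambda)\big[\beta_1g(\mu,v)+\beta_2g(\lambda,u)\big]
+\beta_1\beta_2\,g(\lambda,u)g(\mu,v)\big[1+(\mu-u)g(v,u)g(\mu,\lambda)\big].
\]
This agrees with the four terms of Reshetikhin's formula. It also shows that the hypothesis $\beta_1=0$ in the first part of Theorem \ref{th:single} cannot be omitted.

\subsection{Bethe roots at infinity}

Let $t$ be on-shell, and suppose that $n_k=|s^k|-|t^k|\geq0$ for $1\le k\le N-1$. Complete $t$ by a configuration $w$ which has $n_k$ variables at level $k$, with all Bethe ratios of $t\cup w$ equal to $1$. Following \cite{whe}, define
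\begin{align}
\cS(s|t\cup\infty)=\frac{1}{n_1!\cdots n_{N-1}!}\ \lim_{w\to\infty}\ \cS(s|t\cup w)\prod_{z\in w}z .
\end{align}
The variables are sent to infinity one at a time: first those of level $N-1$, then those of level $N-2$, and so on. The order has to be fixed, because limits at adjacent levels do not commute \cite{whe}.

\begin{theorem}
\label{th:inf}
The limit exists, and $\cS(s|t\cup\infty)=\cR(s|t)$. That is, the roots at infinity are simply omitted from \eqref{R}.
\end{theorem}

\begin{proof}
By Theorem \ref{th:main} it suffices to prove the following statement and apply it to each variable in turn. If $t$ is on-shell, $n_j=0$ for all $j<k$, and $z$ is an additional variable of level $k$ with $b_z=1$, then
\begin{align}
\lim_{z\to\infty}z\,\cR(s|t\cup z)=n_k\,\cR(s|t).
\label{onelim}
\end{align}
We use induction on $|t|$.

If $t=\emptyset$, then $s^j=\emptyset$ for $j<k$. Hence $\cR(s|z)=\cD(s|z)$ and $\cR(s|\emptyset)=\cD(s|\emptyset)$. In the matrix of $\cD(s|z)$, the off-diagonal entries of row $z$ and column $z$ are $O(z^{-1})$, and
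\[
M_{zz}=1-1/f(z,s^k)=n_k/z+O(z^{-2}).
\]
The rest of the matrix tends to that of $\cD(s|\emptyset)$, and $P\to1$. This gives \eqref{onelim}.

If $t\neq\emptyset$, Lemma \ref{lem:R} allows us to expand $\cR(s|t\cup z)$ by \eqref{rec}. In the terms with $y=z$, the factor $z\,g(z,x)c_{xz}$ is bounded, while $\cR(s'|t+x-z)\to0$ by (P2). In the terms with $y\in t$, the coefficient $c_{xy}$ tends to the one for the pair $s,t$. Removing $x$ and $y$ does not change the $n_j$, so by induction
\[
z\,\cR\big(s'\,\big|\,(t'\cup z)+x-y\big)\to n_k\,\cR(s'|t'+x-y).
\]
What remains is $n_k$ times the expansion \eqref{rec} of $\cR(s|t)$.
\end{proof}

For $SU(3)$, if only $n$ of the roots $\mu^B$ stay finite, then \eqref{su3} holds with these roots in place of $\mu^B$, and it has $\binom{\ell+n}{n}$ terms.

\subsection{Recovering the factorization into two determinants}

Take $N=3$ and $n=0$, so that $t=(\lambda^B,\emptyset)$. The only term is $\cD(s|t)$. The rows of $M$ indexed by $\mu^C$ vanish outside the columns indexed by $\mu^C$, so $M$ is block triangular.

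In the first-level block, $b_x\phi_2(x)=b_xf(\mu^C,x)$ is the $SU(2)$ Bethe ratio of $x\in\lambda^C$ for the function $r_1$. By Theorem \ref{th:single} with $N=2$, this block and the factor $P$ together give $\Sl(\lambda^C|\lambda^B;r_1)$.

For the second-level block, write $\mu=\mu^C$ and $\rho_i=r_2(\mu_i)f(\mu_i,\lambda^C)$. Multiply row $i$ by $f(\mu_i,\mu\setminus\mu_i)$, divide column $j$ by $f(\mu\setminus\mu_j,\mu_j)$, and conjugate by the diagonal matrix with entries $\prod_{k\neq i}(\mu_i-\mu_k)$. The determinant is unchanged, and the entries become
\[
\rho_i\,\delta_{ij}-\prod_{k\neq j}\frac{\mu_i+1-\mu_k}{\mu_j-\mu_k}.
\]
Multiplying on the right by the Vandermonde matrix and using Lagrange interpolation, we arrive at
\begin{align}
\cS(\lambda^C,\mu^C|\lambda^B,\infty)=
\frac{\det\Big((\mu^C_i)^{j-1}\,r_2(\mu^C_i)f(\mu^C_i,\lambda^C)-(\mu^C_i+1)^{j-1}\Big)_{1\le i,j\le m}}{\prod_{i<j}(\mu^C_j-\mu^C_i)}\
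\Sl(\lambda^C|\lambda^B;r_1).
\end{align}
This is the formula of \cite{whe} for $\mu^B\to\infty$.

The limit $\lambda^B\to\infty$ is its mirror image. Let $*$ send a variable $w$ of level $k$ to $-w$ at level $N-k$. Then $\zeta(A^*,B^*)=\zeta(B,A)$, and induction on \eqref{rec} gives
\[
\cS(s|t;b)=\cS(s^*|t^*;1/b)\prod_{w\in s\cup t}b_w .
\]
The same reflection converts Theorem \ref{th:inf} into a formula for the limits taken in the opposite order.

\subsection{Trigonometric models}

For the $U_q(\widehat{\mathfrak{gl}}_N)$ models of \cite{h3}, with $q^2\neq1$, replace \eqref{cross} by
\begin{align}
f(x,y)=\frac{qx-q^{-1}y}{x-y},\qquad g(x,y)=\frac{(q-q^{-1})\,x}{x-y},\qquad f(w,q^2z)f(z,w)=1.
\label{trig}
\end{align}
In the definitions of $p_w$, $M$ and $\sigma$, replace each shift $w+1$ by $q^2w$. By \cite[Section 4]{h3}, the statements \eqref{sum}, (Z1) and (Z2) remain true with two changes. The functions $U,V$ depend on ratios rather than differences, and the second highest coefficient in \eqref{sum} is computed with $q$ and all the variables inverted. This inversion preserves $f$ and turns $g(x,y)$ into $-g(y,x)$.

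\begin{theorem}
With these conventions, for balanced $s,t$ with $t$ on-shell, Theorem \ref{th:main}, formula \eqref{suN} and the first part of Theorem \ref{th:single} hold in the trigonometric models.
\end{theorem}

\begin{proof}
We use the dilation $\xi t$ in place of the translation $t+\xi$. Property (P2) now says that $F(s|\xi t)$ tends to zero as $\xi\to0$ and is bounded as $\xi\to\infty$. A rational function of $\xi$ with this property and with simple poles is a linear combination of the functions $g(\xi y,x)$. So \eqref{rec} holds, with $(x/y)\,t'$ as the last argument. Both highest coefficients have the new property (P2) by (Z1), and Lemma \ref{lem:S} follows as before.

The residue calculations in Theorem \ref{th:D} and Lemma \ref{lem:R} use only the last identity in \eqref{cross} and the relations $f(x,y)\simeq g(x,y)\simeq-g(y,x)$ near $x=y$. These hold for \eqref{trig}, so the calculations are unchanged, with $\epsilon=1/g(q^2y,x)$.

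It remains to check part {\bf 4} of Theorem \ref{th:D}. The factor $P$ and the entries of $M$ have finite limits at both $\xi=0$ and $\xi=\infty$, so $\cD$ is bounded there. The components of $E_k(z)$ add up to $\phi_k(z)-\phi_k(0)$, and $\phi_k(0)=1$ for balanced $s,t$. Hence \eqref{rowsum} still holds. As $\xi\to0$, the entries with row in $t$ and column in $s$ tend to zero, so $M$ becomes block triangular. If $t$ is non-empty and on-shell, its diagonal block has zero row sums in the limit, and $\cD\to0$. The proof of Theorem \ref{th:main} needs this only for balanced pairs, so it goes through, and so do its two consequences.
\end{proof}

\section{Discussion}
\label{s:disc}

We have obtained two kinds of formula at finite Bethe roots. The first, \eqref{su3} and \eqref{suN}, holds for a completely generic off-shell vector. It places the factorization of \cite{whe} in a family indexed by the number of finite roots, and it shows where the obstruction to a single determinant lies: $\cD$ fails to be the scalar product only because of the poles in part {\bf 3} of Theorem \ref{th:D}, whose residues are proportional to the difference of two Bethe ratios. The second, Theorem \ref{th:single}, covers situations in which these poles are absent. It gives one determinant, of size twice the number of Bethe roots, in which a whole level of parameters is free.

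For a generic off-shell vector the number of terms still grows exponentially, and we have not proved that it is minimal. Nor have we decided whether some other determinant exists when the only free level is an interior one, a case which first arises for $N=4$. It would also be natural to look for versions of \eqref{R} for the superalgebras $\mathfrak{gl}(m|n)$, where the analogues of \eqref{sum}, (Z1) and (Z2) are available \cite{h1,h2}.

\end{document}
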